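\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\para}{\refstepcounter{theorem}\medskip\noindent({\bf\thetheorem})\ }
\newcommand{\C}{\mathbb{C}}
\newcommand{\uN}{\underline{N}}
\newcommand{\Bcat}{\mathsf{B}}
\newcommand{\Match}{\mathsf{Match}}
\newcommand{\Rec}{\mathsf{R}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\TTT}{\mathfrak{T}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\mtx}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\DeclareMathOperator{\tr}{tr}

\title[Classifying spin-chain braid representations by intertwiners]
{Classification of spin-chain braid representations\\ by $2\times2$ intertwiners}
\author{Claude}
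\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A \emph{spin-chain braid representation} amounts to an invertible solution of the constant Yang--Baxter equation that sends each $e_i\otimes e_j$ into the span of $e_i\otimes e_j$ and $e_j\otimes e_i$. We give a short, self-contained proof of Martin and Rowell's classification of these representations in every rank. We rewrite the Yang--Baxter equation as one intertwining relation between $2\times2$ blocks. The classification then rests on the fact that similar matrices have the same characteristic polynomial. No list of solutions in rank $2$ or $3$ is needed.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Braid representations are too plentiful to be classified without some restriction on their form. Even those given by invertible solutions $R$ of the constant Yang--Baxter equation (YBE)
\begin{equation}\label{eq:YBE}
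R_1R_2R_1=R_2R_1R_2,\qquad R_1=R\otimes I_V,\quad R_2=I_V\otimes R,\quad V=\C^N,
\end{equation}
have been listed only for $N\le2$ \cite{Hie}. One restriction that allows an answer for every $N$ is \emph{charge conservation}: $R(e_i\otimes e_j)$ should be a combination of $e_i\otimes e_j$ and $e_j\otimes e_i$. Such an $R$ consists of a scalar for each index $i$ and a $2\times2$ block $A(i,j)$ for each pair of indices.

Martin and Rowell \cite{MR} give the answer as follows. The indices fall into `nations', and each nation into a totally ordered set of `counties'. Within a county the blocks are scalar. Between the counties of one nation they share two eigenvalues, and each county takes one of the two as its scalar. Between two nations they are antidiagonal, again with shared eigenvalues. This result underlies later work on loop braid representations \cite{MRT} and on link invariants \cite{GR}. Its proof in \cite{MR} finds six types of block in rank $2$, examines thirteen symmetry classes of labelled triangles to obtain ten families in rank $3$, and then shows how these triangles fit together.

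The problem also has an older history. Hazewinkel \cite[\S3]{Haz} described the solutions under the same restriction, by writing out the scalar cubic equations and solving them for the various relative positions of the indices. His is the closest earlier argument to ours. In particular the preorder used in \S\ref{ss:first}, and the idea of reading off nations and counties from it (his `blocks' and `components'), are due to him. The same matrices are studied under the name `ice' by Ogievetsky \cite{Og}; see also \cite{OP}. One-nation solutions can be built by the glueing construction of Majid and Markl \cite{MM}.

The purpose of this paper is to give a simpler proof. We show that the whole YBE, repeated indices included, is equivalent to
\[
A(i,j)\,T=T\,A(j,k)
\]
for an explicit $2\times2$ matrix $T=T(i,j,k)$ with a zero in one corner. This has three uses.
\begin{enumerate}
\item[(a)] When $T$ is invertible the two blocks are \emph{similar}, and $\det T$ is a monomial, so it is easy to see when this happens. This one observation (Lemma~\ref{lem:sim}) shows that nations exist, that the parameters are constant between two nations, and that they are constant within a nation. It takes the place of the analysis of triangles.
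\item[(b)] When one block is scalar and $T\neq0$, the scalar is an eigenvalue of the other block. This is why counties come in two colours.
\item[(c)] For the proposed solutions the relation can be seen from the shape of $T$. This gives the converse.
\end{enumerate}
The contribution claimed here is this form of the equation and its use; the classification is that of \cite{Haz,MR}. We use no result from the works above.

In \S\ref{ss:cat} we fix notation and derive the intertwining relation. The main Theorem~\ref{th:main} is stated in \S\ref{ss:main}, together with its version up to permutations. Section~\ref{ss:first} draws three consequences from the relation, and \S\ref{ss:end} completes the proofs. Section~\ref{ss:future} raises two questions.

\section{Braid categories and target categories}\label{ss:cat}

\subsection{On functors to $\Match^N$}\

\para
Let $\uN=\{1,\dots,N\}$ and write $\ket{i_1\cdots i_n}=e_{i_1}\otimes\cdots\otimes e_{i_n}$. An operator on $V^{\otimes n}$ is \emph{charge-conserving} if it sends each such word into the span of its rearrangements. These operators are the morphisms $n\to n$ of a strict monoidal category $\Match^N$.

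We take the braid category $\Bcat$ in Artin's presentation. It is the strict monoidal category with objects $0,1,2,\dots$ generated by an invertible $\sigma\in\Bcat(2,2)$, subject to $(\sigma\otimes1)(1\otimes\sigma)(\sigma\otimes1)=(1\otimes\sigma)(\sigma\otimes1)(1\otimes\sigma)$. A rank-$N$ \emph{spin-chain braid representation} is a strict monoidal functor $F:\Bcat\to\Match^N$ with $F(1)=1$. To give $F$ is therefore to give an invertible charge-conserving $R=F(\sigma)$ satisfying \eqref{eq:YBE}. We call such an $R$ a \emph{solution}.

\para
A charge-conserving operator $R$ on $V^{\otimes2}$ can be written uniquely as
\[
R\ket{ij}=a_{ij}\ket{ij}+b_{ij}\ket{ji},\qquad b_{ii}=0 .
\]
For all $i,j,k\in\uN$, \emph{not necessarily distinct}, put
\[
A(i,j)=\mtx{a_{ij}}{b_{ij}}{b_{ji}}{a_{ji}},\qquad
T(i,j,k)=\mtx{a_{ij}a_{jk}}{a_{ik}b_{jk}}{a_{ik}b_{ji}}{0},\qquad
J=\mtx{0}{1}{1}{0}.
\]
Then $R$ is invertible if and only if every $A(i,j)$ is, and
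\begin{equation}\label{eq:J}
A(i,i)=a_{ii}I,\qquad A(i,j)\,J=J\,A(j,i).
\end{equation}
We write $\chi_{ij}=\chi_{ji}$ for the characteristic polynomial of $A(i,j)$.

\subsection{The YBE as an intertwining relation}

\begin{proposition}\label{pr:T}
A charge-conserving $R$ satisfies \eqref{eq:YBE} if and only if
\begin{equation}\label{eq:T}
A(i,j)\,T(i,j,k)=T(i,j,k)\,A(j,k)\qquad\text{for all }i,j,k\in\uN .
\end{equation}
\end{proposition}

\begin{proof}
For any $i,j,k$, expanding gives
\begin{align*}
R_1R_2R_1\ket{ijk}={}&(a_{ij}^2a_{jk}+a_{ik}b_{ij}b_{ji})\ket{ijk}
 +b_{ij}(a_{ij}a_{jk}+a_{ji}a_{ik})\ket{jik}
 +b_{jk}a_{ij}a_{ik}\ket{ikj}+y,\\
R_2R_1R_2\ket{ijk}={}&(a_{ij}a_{jk}^2+a_{ik}b_{jk}b_{kj})\ket{ijk}
 +b_{ij}a_{ik}a_{jk}\ket{jik}
 +b_{jk}(a_{ij}a_{jk}+a_{ik}a_{kj})\ket{ikj}+y,
\end{align*}
with the same $y=b_{ik}\bigl(a_{ij}b_{jk}\ket{kij}+a_{jk}b_{ij}\ket{jki}+b_{ij}b_{jk}\ket{kji}\bigr)$ in both lines. The difference is
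\begin{equation}\label{eq:defect}
f\ket{ijk}+b_{ij}\,g\ket{jik}+b_{jk}\,h\ket{ikj},
\end{equation}
where
\begin{gather*}
f=a_{ij}a_{jk}(a_{ij}-a_{jk})+a_{ik}(b_{ij}b_{ji}-b_{jk}b_{kj}),\\
g=a_{ij}a_{jk}+a_{ji}a_{ik}-a_{ik}a_{jk},\qquad
h=a_{ij}a_{ik}-a_{ij}a_{jk}-a_{ik}a_{kj}.
\end{gather*}
The second term of \eqref{eq:defect} is absent if $i=j$, the third is absent if $j=k$, and the words that remain are distinct. So \eqref{eq:YBE} says that $f=b_{ij}g=b_{jk}h=0$ for all triples. On the other hand, multiplying out gives
\begin{equation}\label{eq:entries}
A(i,j)\,T(i,j,k)-T(i,j,k)\,A(j,k)=\mtx{f}{b_{jk}h}{b_{ji}g}{0}.
\end{equation}
Since $g$ is symmetric in $i$ and $j$, the products $b_{ji}g$ vanish for all triples exactly when the products $b_{ij}g$ do.
\end{proof}

\begin{remark}
The matrix $T$ comes from the familiar reading of the YBE as the statement that $R_1R_2$ intertwines $R_1$ with $R_2$. For distinct $i,j,k$, its rows list the coefficients of $\ket{ijk}$ and $\ket{ikj}$ in $R_1R_2\ket{ijk}$ and in $R_1R_2\ket{jik}$. The point of the Proposition is that this small corner of $R_1R_2$ suffices, and that the same formula serves for repeated indices.
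\end{remark}

Following \cite{MR}, we call $R$ and $XRX^{-1}$ \emph{X-equivalent} when $X$ is an invertible diagonal operator on $V^{\otimes2}$. We reprove their X Lemma in the form we need.

\begin{lemma}[X Lemma]\label{lem:X}
The operators X-equivalent to a charge-conserving $R$ are those obtained by keeping every $a_{ij}$ and replacing $(b_{ij},b_{ji})$, for each $i<j$, by $(c_{ij}b_{ij},\,c_{ij}^{-1}b_{ji})$ with arbitrary $c_{ij}\in\C^\times$. If $R$ is a solution, so are they.
\end{lemma}

\begin{proof}
If $X\ket{ij}=x_{ij}\ket{ij}$, conjugation by $X$ has the stated effect with $c_{ij}=x_{ji}/x_{ij}$, and these ratios can be chosen freely. It multiplies each coefficient in \eqref{eq:defect} by a non-zero scalar.
\end{proof}

\section{Constructions for the main Theorem}\label{ss:main}

The objects and terminology of this section are those of \cite[\S4]{MR}.

\para
An element $\lambda$ of $\SSS_N$ consists of
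\begin{enumerate}
\item a partition of $\uN$ into \emph{nations};
\item a partition of each nation into \emph{counties};
\item a total order on the counties of each nation;
\item a colouring of each county as shaded or unshaded, the first in each nation being unshaded.
\end{enumerate}
Write $i\sim j$ if $i$ and $j$ share a county. Write $i\prec j$ if they share a nation and the county of $i$ is earlier than that of $j$. Write $i\preceq j$ if either holds. The relation $\preceq$ determines the data (1)--(3).

\para
A \emph{germ} over $\lambda$ is a choice of non-zero complex numbers: $\mu_{uv}=\mu_{vu}$ for each pair of distinct nations $u,v$; $\alpha_u$ for each nation $u$; and $\beta_u\neq-\alpha_u$ for each nation $u$ with more than one county. The case $\beta_u=\alpha_u$ is allowed. The set of all germs over all $\lambda\in\SSS_N$ is $\SSS_N^\C$. For $i$ in nation $u$, put $x_i=\alpha_u$ if the county of $i$ is unshaded, and $x_i=\beta_u$ if it is shaded.

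\para\label{pa:rec}
The \emph{recipe} assigns to a germ $\gamma$ the charge-conserving operator $\Rec(\gamma)$ with blocks
\[
A(i,j)=
\begin{cases}
x_iI & \text{if } i\sim j \text{ (including } i=j),\\[3pt]
H_u:=\mtx{\alpha_u+\beta_u}{-\alpha_u\beta_u}{1}{0} & \text{if } i\prec j \text{ in nation } u,\\[10pt]
\mu_{uv}J & \text{if } i,j \text{ lie in distinct nations } u,v .
\end{cases}
\]
The blocks with $j\prec i$ are then fixed by \eqref{eq:J}. Every block is invertible, and $a_{ij}\ne0$ exactly when $i\preceq j$. The product $-\alpha_u\beta_u$ may be shared between the off-diagonal entries in other ways, as it is in places in \cite{MR}. By Lemma~\ref{lem:X} this makes no difference to the theorems below.

\begin{theorem}\label{th:main}
Let $N\geq1$.
\begin{enumerate}
\item[\textup{(I)}] Every rank-$N$ solution is X-equivalent to $\Rec(\gamma)$ for some $\gamma\in\SSS_N^\C$.
\item[\textup{(II)}] For every $\gamma\in\SSS_N^\C$, the operator $\Rec(\gamma)$ is a solution.
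\end{enumerate}
\end{theorem}

The proof is in \S\S\ref{ss:first}--\ref{ss:end}. First we state the corresponding result up to permutations.

\para\label{pa:shape}
The \emph{shape} of a nation is the ordered list of the sizes and colours of its counties. The shape of $\lambda$ is the multiset of the shapes of its nations. Go through a nation of size $n$ county by county. For each member after the first, record $1$ if it continues a county, $2$ if it opens an unshaded county, and $3$ if it opens a shaded one. This identifies the shapes of nations of size $n$ with the words in $\{1,2,3\}^{n-1}$.

Given a multiset of such shapes, of total size $N$, list them by decreasing size, breaking ties by the dictionary order of their words. Fill the counties in turn with $1,2,\dots,N$. The resulting elements form a subset $\TTT_N\subseteq\SSS_N$ with exactly one element of each shape.

The symmetric group $\Sigma_N$ acts on $\SSS_N$ by relabelling, and on solutions by permuting the basis of $V$. Let the \emph{variety} $\VV_\lambda$ be the set of operators X-equivalent to $\Rec(\gamma)$ for some germ $\gamma$ over $\lambda$.

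\begin{theorem}\label{th:trans}
The varieties $\VV_\lambda$ with $\lambda\in\TTT_N$ form a transversal of the $\Sigma_N$-orbits of varieties. In particular the germs over $\TTT_N$ give all solutions up to $\Sigma_N$ and X-equivalence. The number of orbits is given by
\[
1+\sum_{N\ge1}|\TTT_N|\,z^N=\prod_{n\ge1}(1-z^n)^{-3^{n-1}}=1+z+4z^2+13z^3+46z^4+154z^5+\cdots .
\]
\end{theorem}

\section{Proof of Theorem~\ref{th:main}: first steps}\label{ss:first}

Fix a solution $R$. Guided by (\ref{pa:rec}), we now \emph{define} $i\preceq j$ to mean $a_{ij}\ne0$. This relation is reflexive since $R$ is invertible. Call $i$ and $j$ \emph{comparable} if $i\preceq j$ or $j\preceq i$, and write $i\sim j$ if both hold.

\begin{lemma}\label{lem:edge}
\textup{(i)} If $i$ and $j$ are comparable, then $a_{ii}$ and $a_{jj}$ are roots of $\chi_{ij}$.

\noindent\textup{(ii)} If $i\sim j$, then $A(i,j)=a_{ii}I=a_{jj}I$.

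\noindent\textup{(iii)} If $i\not\sim j$, then $b_{ij}b_{ji}=-\det A(i,j)\neq0$, and $i,j$ are comparable exactly when $\tr A(i,j)\ne0$.
\end{lemma}

\begin{proof}
(i) Say $i\preceq j$. At the triples $(i,i,j)$ and $(i,j,j)$, relation \eqref{eq:T} reads $a_{ii}T=TA(i,j)$ and $A(i,j)T=a_{jj}T$ respectively. In each case $T\neq0$, as its top left entry is non-zero.

(ii) At the triple $(i,j,i)$, the first column of \eqref{eq:entries} has entries $a_{ij}a_{ji}(a_{ij}-a_{ji})$ and $a_{ij}a_{ji}b_{ji}$. So $a_{ij}=a_{ji}$ and $b_{ji}=0$, and by symmetry $b_{ij}=0$. Thus $A(i,j)$ is scalar, and (i) identifies the scalar.

(iii) At least one diagonal entry of the invertible matrix $A(i,j)$ is zero.
\end{proof}

\begin{lemma}\label{lem:pre}
The relation $\preceq$ is transitive.
\end{lemma}

\begin{proof}
Suppose that $a_{ij}a_{jk}\neq0$ and $a_{ik}=0$. At $(i,j,k)$, the bottom left entry of \eqref{eq:entries} is $b_{ji}a_{ij}a_{jk}$, so $b_{ji}=0$. At $(j,i,k)$, the top left entry is then $-a_{jk}b_{ik}b_{ki}$. This is non-zero by Lemma~\ref{lem:edge}(iii), a contradiction.
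\end{proof}

\begin{lemma}[Similarity Lemma]\label{lem:sim}
If $i$ and $k$ are comparable, $j\not\sim i$ and $j\not\sim k$, then $\chi_{ij}=\chi_{jk}$.
\end{lemma}

\begin{proof}
The statement is symmetric in $i$ and $k$, so let $i\preceq k$. Then $\det T(i,j,k)=-a_{ik}^2b_{ji}b_{jk}$ is non-zero by Lemma~\ref{lem:edge}(iii). By \eqref{eq:T}, the blocks $A(i,j)$ and $A(j,k)$ are similar.
\end{proof}

\section{Proof of Theorem~\ref{th:main}: conclusion}\label{ss:end}

\subsection{Direction (I): every solution comes from a germ}

We keep the notation of \S\ref{ss:first}.

\para \emph{Nations and counties.}
Comparability is an equivalence relation. Indeed, let $k$ be comparable with both $i$ and $j$. If $j\sim i$ or $j\sim k$, then $i$ and $j$ are comparable, by Lemma~\ref{lem:pre} in the second case. Otherwise Lemmas~\ref{lem:sim} and~\ref{lem:edge}(iii) give $\tr A(i,j)=\tr A(j,k)\neq0$, with the same conclusion.

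Take the comparability classes as nations. By Lemma~\ref{lem:pre}, $\sim$ is an equivalence relation, and $\preceq$ totally orders its classes within each nation. Take these classes as counties.

\para\label{pa:const} \emph{For $i\not\sim j$, the polynomial $\chi_{ij}$ depends only on the nations of $i$ and $j$.}
Let $i,i'$ lie in nation $u$ and $j,j'$ in nation $v$, with $i\not\sim j$ and $i'\not\sim j'$. We may assume that $i'\not\sim j$. This is automatic if $u\ne v$; if $u=v$ and $i'\sim j$, exchange the names of $i'$ and $j'$. Two applications of Lemma~\ref{lem:sim} now give
\[
\chi_{ij}=\chi_{i'j}=\chi_{i'j'} .
\]
Call this common polynomial $\chi^{uv}$. Its roots are non-zero, since the blocks are invertible.

\para \emph{Parameters and colours.}
Between distinct nations the blocks have trace zero, so we can write $\chi^{uv}(z)=z^2-\mu_{uv}^2$ with $\mu_{uv}=\mu_{vu}\ne0$.

By Lemma~\ref{lem:edge}(ii), $a_{ii}$ is constant on each county. Let $\alpha_u$ be its value on the first county of $u$. If $u$ has more than one county, then every $a_{ii}$ with $i\in u$ is a root of $\chi^{uu}$, by Lemma~\ref{lem:edge}(i) with $j$ in another county of $u$. Hence $\chi^{uu}(z)=(z-\alpha_u)(z-\beta_u)$ for some $\beta_u\ne0$, and $a_{ii}\in\{\alpha_u,\beta_u\}$ throughout $u$. Lemma~\ref{lem:edge}(iii) gives $\alpha_u+\beta_u\neq0$. Shade the counties of $u$ on which $a_{ii}\ne\alpha_u$.

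We now have a germ $\gamma$ with $x_i=a_{ii}$ for all $i$. For $i\sim j$, the blocks of $R$ and $\Rec(\gamma)$ agree by Lemma~\ref{lem:edge}(ii). For $i\not\sim j$, they have the same trace, the same determinant, and a zero in the same diagonal position. So they have the same diagonal and the same non-zero product of off-diagonal entries. By Lemma~\ref{lem:X}, $R$ is X-equivalent to $\Rec(\gamma)$. This proves (I).

\subsection{Direction (II): every germ gives a solution}

Let $R=\Rec(\gamma)$, which is invertible. By Proposition~\ref{pr:T} it is enough to check \eqref{eq:T} for each $T=T(i,j,k)$. If $i\not\preceq k$, then $a_{ik}=a_{ij}a_{jk}=0$ and so $T=0$. Assume then that $i\preceq k$, in nation $u$.

\para \emph{Suppose that $i\preceq j\preceq k$ fails.}
Then $a_{ij}a_{jk}=0$, and $j$ lies in another nation, or strictly before both $i$ and $k$, or strictly after both. In each case the recipe gives $A(j,i)=A(j,k)$. So $T=a_{ik}b_{ji}J$, and \eqref{eq:T} follows from \eqref{eq:J}.

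\para \emph{Suppose that $i\preceq j\preceq k$.}
If $i\sim j\sim k$, both blocks equal $x_jI$ and \eqref{eq:T} is trivial. Otherwise put $H=H_u$, $t=\alpha_u+\beta_u$, $d=\alpha_u\beta_u$ and $x=x_j$. The recipe gives
\[
\begin{array}{c|ccc}
 & A(i,j) & T & A(j,k)\\ \hline
i\prec j\prec k & H & tH & H\rule{0pt}{13pt}\\[4pt]
i\prec j\sim k & H & t\mtx{x}{0}{1}{0} & xI\\[12pt]
i\sim j\prec k & xI & t\mtx{x}{-d}{0}{0} & H
\end{array}
\]
In the first row, \eqref{eq:T} says that $H$ commutes with itself. In the other two it says that
\[
H\begin{pmatrix}x\\1\end{pmatrix}=x\begin{pmatrix}x\\1\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}x&-d\end{pmatrix}H=x\begin{pmatrix}x&-d\end{pmatrix}.
\]
Each amounts to $x^2=tx-d$, which holds since $x\in\{\alpha_u,\beta_u\}$. This proves (II), and with it Theorem~\ref{th:main}. \qed

\subsection{The transversal}

\begin{proof}[Proof of Theorem~\ref{th:trans}]
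By Theorem~\ref{th:main} and Lemma~\ref{lem:X}, the union of the varieties is the set of solutions. The recipe makes no use of the numerical order on $\uN$, and permuting the basis takes diagonal operators to diagonal operators. Hence $w\VV_\lambda=\VV_{w\lambda}$ for $w\in\Sigma_N$.

Next, $\VV_\lambda\subseteq\VV_{\lambda'}$ forces $\lambda=\lambda'$. To see this, take a germ $\gamma$ over $\lambda$ with $\beta_u\ne\alpha_u$ wherever $\beta_u$ is defined. Some germ $\gamma'$ over $\lambda'$ gives an X-equivalent operator, and so the same coefficients $a_{ij}$. These coefficients determine $\preceq$, hence the nations and their ordered counties. They determine $\alpha_u$, as $a_{ii}$ on the first county of $u$, and $\alpha_u+\beta_u$, as $a_{ij}$ for $i\prec j$ in $u$. Since $\alpha_u\neq\beta_u$, the values $a_{ii}$ then determine the colouring. So $\lambda'=\lambda$.

The orbits of varieties therefore correspond to the orbits on $\SSS_N$. Two elements of $\SSS_N$ lie in one orbit exactly when they have the same shape, so $\TTT_N$ is a transversal. Finally, by (\ref{pa:shape}) a shape is a multiset drawn from a set with $3^{n-1}$ members of each size $n$. This gives the product formula.
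\end{proof}

\begin{remark}
The proof of Theorem~\ref{th:main} uses the choice of field only to extract the square roots $\mu_{uv}$. Over an arbitrary field, order the nations, and for $u$ before $v$ replace $\mu_{uv}J$ in the recipe by $\left(\begin{smallmatrix}0&\nu_{uv}\\1&0\end{smallmatrix}\right)$ with $\nu_{uv}\ne0$. The Theorem then holds with the same proof.
\end{remark}

\section{Future directions}\label{ss:future}

\begin{enumerate}
\item Proposition~\ref{pr:T} holds over any commutative ring and does not assume that $R$ is invertible. Does it lead to a comparably short description of the singular charge-conserving solutions of the YBE?
\item The mixed relations of the loop braid category can also be read as intertwining relations. Can the classification in \cite{MRT} be obtained from an analogue of Lemma~\ref{lem:sim}?
\end{enumerate}

\begin{thebibliography}{MRT25}

\bibitem[GR26]{GR}
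C.~Galindo and L.~Rodr\'{\i}guez Sierra,
\emph{Link invariants from charge-conserving Yang--Baxter operators},
arXiv:2611.33552.

\bibitem[Haz95]{Haz}
M.~Hazewinkel,
\emph{Multiparameter quantum groups and multiparameter $R$-matrices},
Acta Appl. Math. \textbf{41} (1995), 57--98.

\bibitem[Hie92]{Hie}
J.~Hietarinta,
\emph{All solutions to the constant quantum Yang--Baxter equation in two dimensions},
Phys. Lett. A \textbf{165} (1992), 245--251.

\bibitem[MM93]{MM}
S.~Majid and M.~Markl,
\emph{Glueing operation for $R$-matrices, quantum groups and link-invariants of Hecke type},
arXiv:hep-th/9308072.

\bibitem[MR21]{MR}
P.~Martin and E.~C.~Rowell,
\emph{Classification of spin-chain braid representations},
arXiv:2112.04533.

\bibitem[MRT25]{MRT}
P.~Martin, E.~C.~Rowell and F.~Torzewska,
\emph{Classification of charge-conserving loop braid representations},
J. Algebra \textbf{666} (2025), 878--931.

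\bibitem[Ogi02]{Og}
O.~Ogievetsky,
\emph{Uses of quantum spaces},
in: Quantum Symmetries in Theoretical Physics and Mathematics (Bariloche, 2000),
Contemp. Math. \textbf{294}, Amer. Math. Soc., 2002.

\bibitem[OP07]{OP}
O.~Ogievetsky and T.~Popov,
\emph{$R$-matrices in rime},
arXiv:0704.1947.

\end{thebibliography}

\end{document}
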